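# A short proof that the Harish-Chandra module of a polar representation is a minimal extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy, Nevins and Stafford proved that the Harish-Chandra D-module of a visible stable polar representation has no torsion submodule or quotient when the associated spherical Cherednik algebra is simple. This settled a conjecture of Sekiguchi. We give a short proof that uses only localisation, Kashiwara's lemma in its elementary form, and the long exact sequence of Ext. The torsion statements need neither visibility nor stability. We also deduce their semisimplicity and injectivity theorems, the latter without its extra simplicity hypothesis.

## 1. The theorem

Let $V$ be a polar representation of a connected complex reductive group $G$, in the sense of [DK]. Let $\mathfrak h$ be a Cartan subspace, of dimension $n$, and let $W$ be the Weyl group. Let $D$ be the algebra of polynomial differential operators on $V$. It contains the commutative subalgebras
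$$F=\mathbb C[V]^G,\qquad E=(\operatorname{Sym}V)^G .$$
Let $\delta\in F$ be the discriminant and put $V_{\rm reg}=\{\delta\ne0\}$. Let $\tau:\mathfrak g\to D$ be the differential of the action.

Fix one of the twisted radial parts maps $\operatorname{rad}:D^G\to A$ of [BLNS]. Here $A=A_\kappa(W)$ is a spherical rational Cherednik algebra. The twist determines a character $\chi$ of $\mathfrak g$, which is zero in the untwisted case. Put $\mathfrak g_\chi=\{\tau(x)-\chi(x):x\in\mathfrak g\}$.

**Throughout, $A$ is assumed to be simple.** Then rad is surjective, and it identifies $E$ and $F$ with subalgebras of $A$ (see §2). Since $D^G$ commutes with $\mathfrak g_\chi$,
$$M=D/(D\mathfrak g_\chi+D\ker\operatorname{rad})$$
is a $(D,A)$-bimodule.

A module is *$s$-torsion* if $s$ acts locally nilpotently on it. It is *$E$-finite* if $E$ acts locally finitely on it. Let $\mathcal O$ be the category of finitely generated $E$-finite left $A$-modules. For $\lambda\in\mathfrak h^*$, let $\mathfrak m_\lambda\subset E$ be the corresponding maximal ideal, and put $Q_\lambda=A/A\mathfrak m_\lambda$. The *Harish-Chandra module* is $\mathcal G_\lambda=M\otimes_AQ_\lambda$.

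**Theorem 1.** *Let $P$ be $Q_\lambda$ or any projective object of $\mathcal O$. Let $\mathcal G=M\otimes_AP$ and $0\neq d\in F$.*

*(a) $\mathcal G$ has no nonzero $d$-torsion submodule.*

*(b) $\mathcal G$ has no nonzero $d$-torsion quotient.*

*(c) If $V$ is visible, that is, its null cone has finitely many orbits, then $\mathcal G$ is holonomic and is the minimal extension of $\mathcal G|_{V_{\rm reg}}$.*

For visible stable $V$ this is the main theorem of Bellamy, Nevins and Stafford [BNS, Theorem 1.10, proved in §9].

Suppose that $V$ is a nice, or more generally robust, symmetric space and that there is no twist. Then $A$ is simple and $\ker\operatorname{rad}=(D\tau(\mathfrak g))^G$, by [LS99] and [BLNS, Theorems 8.23 and 9.10]. Hence $\mathcal G_\lambda=D/(D\tau(\mathfrak g)+D\mathfrak m_\lambda)$, and Theorem 1 gives Sekiguchi's conjecture [Se, Conjecture 7.2] exactly as in [BNS].

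### Previous work

For $V=\mathfrak g$, part (b) goes back to Harish-Chandra [HC], and the minimal extension property is due to Hotta and Kashiwara [HK]. Algebraic treatments were given by Wallach [Wa] and by Levasseur and Stafford [LS97]. For nice symmetric spaces, the absence of $\delta$-torsion quotients was proved in [LS99] and [GL].

The hard part is (a). The only proof I know in the generality of symmetric spaces or polar representations is that of [BNS]. It has three stages.

1. It shows that $M$ is Cohen–Macaulay over $D$, using Krull and Gelfand–Kirillov dimension and the dimension of the zero fibre of the moment map.
2. It uses Auslander–Gorenstein theory and two spectral sequences to intertwine duality over $A$ with duality over $D$.
3. It uses holonomic duality to turn torsion submodules into torsion quotients, which it excludes by Losev's Bernstein inequality.

Li's recent study of a bi-Whittaker analogue [Li] also takes its strategy from [LS99] and [BNS].

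### What is new

The proof below uses none of these tools and no result of [BNS]. It rests on one observation. If $T$ is a finitely generated, $E$-finite, $d$-torsion $D$-module, then $\operatorname{Ext}^i_D(T,M)$ is an $E$-finite, $d$-torsion $A$-module. It vanishes because $A$ is simple. This vanishing passes from $M$ to $\mathcal G$ along a finite resolution.

The argument gives more than the original theorem:

- Parts (a) and (b) hold without visibility or stability. (The counterexamples in [BNS, §15] concern holonomicity and semisimplicity.)
- For $T$ as above, $\operatorname{Ext}^i_D(T,\mathcal G)=0$ for every $i\geq 0$. Part (a) is the case $i=0$.
- The case $i=1$ gives a short proof of the injectivity theorem of [BNS], under weaker hypotheses.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives consequences.

## 2. What is used

We need three standard facts about rad and $A$. The first is already needed to state the theorem. Unadorned tensor products are over $\mathbb C$.

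**(R) Radial parts** [BLNS, Theorems 5.1, 7.8, 7.10]. The homomorphism rad kills $(D\mathfrak g_\chi)^G$. It restricts to isomorphisms $F\cong\mathbb C[\mathfrak h]^W$ and $E\cong(\operatorname{Sym}\mathfrak h)^W$. It is surjective when $A$ is simple.

Since $W$ is a complex reflection group, $E$ and $F$ are polynomial rings. Write $F=\mathbb C[p_1,\dots,p_n]$.

**(P) PBW** [EG, Theorem 1.3; BLNS, Lemma 2.4]. There is a finite-dimensional subspace $U\subset A$ such that the multiplication maps $F\otimes U\otimes E\to A$ and $E\otimes U\otimes F\to A$ are bijective.

Indeed, $\operatorname{gr}A=\mathbb C[\mathfrak h\oplus\mathfrak h^*]^W$ is free of finite rank over $F\otimes E$, and one lifts a homogeneous basis.

**(L) Dunkl localisation** [BLNS, Lemma 2.9]. The ring $A_\delta=A[\delta^{-1}]$ is the ring of differential operators on $\operatorname{Spec}F_\delta$. Thus
$$A_\delta=F_\delta\otimes\mathbb C[\partial_1,\dots,\partial_n],\qquad \partial_i=\partial/\partial p_i .$$

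We also use some elementary remarks. Each $s\in E\cup F$ is locally ad-nilpotent on $D$, and hence on the subquotients $A$ and $M$. If $s\ne0$, its powers therefore form an Ore set in $D$ and in $A$. So $D_s=D[s^{-1}]$ is flat over $D$, and the $s$-torsion elements of a module over $D$ or $A$ form a submodule. Moreover:

**(i)** Suppose that a module over $D$ or $A$ is $s$-torsion for all $s$ in an ideal $I\subset E$ of finite codimension. Then it is $E$-finite. For finitely generated modules the converse holds: take $I$ to be the annihilator in $E$ of a finite generating set.

**(ii)** Let $\ell$ and $r$ be commuting linear operators with $\ell-r$ locally nilpotent. If one of them is bijective, so is the other. If one of them is locally nilpotent, so is the other.

We apply (ii) to left and right multiplication by $s$.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $0\ne d\in F$. A left or right $A$-module that is both $E$-finite and $d$-torsion is zero.*

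*Proof.* Let $x$ be an element of such a left module. By (P), $Ax=FUEx$ is finitely generated over the commutative ring $F$. It is therefore killed by a single power $d^k$. The annihilator of $Ax$ is then a nonzero two-sided ideal of the simple ring $A$, so $x=0$. For right modules, use $xA=xEUF$. ∎

Call a left $D$-module *small* if it is finitely generated, $E$-finite, and $d$-torsion for some $0\ne d\in F$. Call a left $D$-module $X$ *good* if
$$\operatorname{Ext}^i_D(T,X)=0\qquad\text{for all small }T\text{ and all }i\ge0 .$$
A good module has no nonzero small submodule. Finite direct sums and direct summands of good modules are good. By the long exact sequence, so is the cokernel of an injection between good modules.

**Lemma 3.** *$M$ is good.*

*Proof.* Let $T$ be small and put $X=\operatorname{Ext}^i_D(T,M)$. The right action of $A$ on $M$ makes $X$ a right $A$-module. We claim that if $0\neq s\in E\cup F$ and $T$ is $s$-torsion, then $X$ is $s$-torsion.

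Invert *right* multiplication by $s$, which is $D$-linear:
$$M'=\varinjlim\,\bigl(M\xrightarrow{\ \cdot s\ }M\xrightarrow{\ \cdot s\ }\cdots\bigr).$$
By (ii), *left* multiplication by $s$ is also bijective on $M'$. So $M'$ is a left $D_s$-module.

As $D$ is noetherian, $T$ has a resolution by free modules of finite rank, so $\operatorname{Ext}^i_D(T,-)$ commutes with direct limits. Together with the flatness of $D_s$, this gives
$$\varinjlim\,\bigl(X\xrightarrow{\ \cdot s\ }X\xrightarrow{\ \cdot s\ }\cdots\bigr)=\operatorname{Ext}^i_D(T,M')=\operatorname{Ext}^i_{D_s}(D_s\otimes_DT,\,M')=0 .$$
This proves the claim.

By the claim and (i), $X$ is $E$-finite and is $d$-torsion for some $0\ne d\in F$. Lemma 2 gives $X=0$. ∎

**Lemma 4.** *The left localisation $M_\delta=F_\delta\otimes_FM$ is a free right $E$-module.*

*Proof.* By (ii), right multiplication by $\delta$ is bijective on $M_\delta$. So $M_\delta$ is a right $A_\delta$-module. Using (L), define operators on $M_\delta$ by
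$$t_i(m)=mp_i-p_im,\qquad y_i(m)=m\partial_i .$$
The $t_i$ are locally nilpotent. We have $[t_i,y_i]=1$, and all other pairs of these operators commute. Put $N=\bigcap_i\ker t_i$, a right $F_\delta$-submodule. Then multiplication is a bijection
$$N\otimes\mathbb C[\partial_1,\dots,\partial_n]\longrightarrow M_\delta .\tag{1}$$

This is Kashiwara's lemma, and we recall its proof. For a single pair $t,y$ and $v\in\ker t$, we have $t(y^kv)=ky^{k-1}v$, which gives injectivity. If $t^{k+1}m=0$, then $t^k$ kills $m-y^kt^km/k!$, which gives surjectivity by induction on $k$. For $n$ pairs, treat one pair at a time.

By (1), (L) and (P), there are isomorphisms of right $E$-modules
$$M_\delta\cong N\otimes_{F_\delta}A_\delta\cong N\otimes_FA\cong N\otimes U\otimes E. \qquad ∎$$

**Proposition 5.** *For every finite-dimensional $E$-module $L$, the $D$-module $M\otimes_EL$ is good.*

*Proof.* By Hilbert's syzygy theorem, $L$ has a finite resolution by free $E$-modules of finite rank. Applying $M\otimes_E-$ gives a complex of $(D,E)$-bimodules
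$$0\to K_k\to\cdots\to K_1\to K_0\to0 .$$
Each $K_j$ is a finite direct sum of copies of $M$, so it is good by Lemma 3.

For $j>0$, the homology $H_j=\operatorname{Tor}^E_j(M,L)$ is small:

- It is finitely generated over $D$, being a subquotient of $K_j$.
- It is $E$-finite. Each $s\in\operatorname{ann}_EL$ kills $H_j$ on the right, so by (ii) it acts locally nilpotently on the left. Now apply (i).
- It is $\delta$-torsion, since $F_\delta\otimes_FH_j=\operatorname{Tor}^E_j(M_\delta,L)=0$ by Lemma 4.

Put $C_j=\operatorname{coker}(K_{j+1}\to K_j)$. Then $C_k=K_k$ is good, and for $j>0$ there is an exact sequence
$$0\to H_j\to C_j\to K_{j-1}\to C_{j-1}\to0 .$$
If $C_j$ is good, then its small submodule $H_j$ is zero. So $C_{j-1}$ is the cokernel of an injection between good modules, and is good. By descending induction, $C_0=M\otimes_EL$ is good. ∎

*Proof of Theorem 1.* **(a)** The module $P$ is a direct summand of $A\otimes_EL$ for some finite-dimensional $E$-module $L$. For $P=Q_\lambda$, take $L=E/\mathfrak m_\lambda$. For projective $P$, take $L$ to be a finite-dimensional $E$-submodule that generates $P$. Then $A\otimes_EL$ lies in $\mathcal O$ by (i), so the surjection $A\otimes_EL\to P$ splits.

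Hence $\mathcal G$ is a direct summand of $M\otimes_EL$, and is good by Proposition 5. The module $M\otimes_EL$ is generated over $D$ by the finite-dimensional $E$-stable space $\bar1\otimes L$. So $\mathcal G$ is finitely generated, and it is $E$-finite by (i). Its $d$-torsion submodule is therefore small, and so is zero.

**(b)** Define $\iota:P\to\mathcal G$ by $\iota(x)=\bar1\otimes x$. Its image generates $\mathcal G$, and $u\,\iota(x)=\iota(\operatorname{rad}(u)x)$ for $u\in D^G$. Thus the image of $\iota(P)$ in a $d$-torsion quotient $T$ of $\mathcal G$ is a $d$-torsion quotient of the $A$-module $P$. This image is zero by Lemma 2, and it generates $T$. So $T=0$.

**(c)** This is the usual symbol computation. The module $\mathcal G$ is generated by finitely many elements $\iota(x)$. Each of them is killed by $\mathfrak g_\chi$, and by a monic polynomial in any given element of $E$. Taking principal symbols, the characteristic variety of $\mathcal G$ lies in
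$$\Lambda=\{(v,\xi)\in V\times V^*:\ \xi\text{ is in the null cone of }V^*,\ \langle\mathfrak g\xi,v\rangle=0\}.$$
This is the union of the conormal bundles of the $G$-orbits in the null cone of $V^*$. There are finitely many such orbits, because $V^*$ is the twist of the visible representation $V$ by a Chevalley involution of $G$. So $\dim\Lambda=\dim V$, and $\mathcal G$ is holonomic.

By (a) and (b) with $d=\delta$, the module $\mathcal G$ has no nonzero submodule or quotient supported on $V\smallsetminus V_{\rm reg}$. This property characterises the minimal extension. ∎

**Sources of the ideas.** Deducing (b) from the simplicity of $A$ follows Wallach [Wa] and Levasseur–Stafford [LS99]. Lemma 2 appears in [BNS, §4], where it is derived from the Bernstein inequality. The comparison of left and right localisations of an ad-nilpotent bimodule is used in [LS97] and [BNS, §6]. The induction in Proposition 5 is modelled on the acyclicity lemma of Peskine and Szpiro [PS]. The new ingredients are Lemma 3 and its combination with Lemma 4.

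## 4. Semisimplicity and injectivity

This section is not needed for Theorem 1. It derives two further principal results of [BNS].

A $D$-module is *monodromic* if it has a compatible rational $G$-action whose differential is $\tau-\chi$. As $G$ is connected, submodules of monodromic modules are $G$-stable, and $D$-linear maps between them are equivariant. Let $\mathcal C$ be the category of finitely generated, $E$-finite, monodromic modules.

The conjugation action makes $M$ monodromic, and $M^G=A$ because $G$ is reductive. So the module $\mathcal G$ of Theorem 1 lies in $\mathcal C$, and $\mathcal G^G=P$. Since $P$ generates $\mathcal G$, restriction to invariants gives
$$\operatorname{End}_D(\mathcal G)=\operatorname{End}_A(P).\tag{2}$$

We use two more known results.

**(S)** [BLNS, Corollaries 6.9 and 6.10]. If $V$ is stable, then $V_{\rm reg}\cong G\times_{N_G(\mathfrak h)}\mathfrak h_{\rm reg}$, and rad induces an isomorphism $(D_\delta/D_\delta\mathfrak g_\chi)^G\cong A_\delta$.

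**(H)** The category $\mathcal O$ is the direct sum of the subcategories $\mathcal O_\lambda$ on which $\mathfrak m_\lambda$ acts locally nilpotently. When $A$ is simple, $Q_\lambda$ is a projective generator of $\mathcal O_\lambda$ and is also injective there. Its endomorphism algebra is, up to taking opposites, the Hecke algebra $\mathcal H_q(W_\lambda)$ of the stabiliser of $\lambda$.

Statement (H) concerns Cherednik algebras only. For $\lambda=0$, Losev [Lo] identifies $\mathcal O_0$ with the Cherednik category $\mathcal O$ modulo torsion, and $Q_0$ with the image of $P_{\rm KZ}$. That object is torsion-free, projective and injective, and its endomorphism algebra is the Hecke algebra [GGOR, §5; Et]. The case of general $\lambda$ reduces to this one by [BE, Theorem 3.2], since simplicity passes to parabolic subgroups [Lo].

**Theorem 6.** *Suppose that $V$ is stable.*

*(a) $\mathcal G_\lambda$ is semisimple if and only if $\mathcal H_q(W_\lambda)$ is semisimple.*

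*(b) If $P$ is projective in $\mathcal O$, then $\mathcal G=M\otimes_AP$ is injective in $\mathcal C$.*

For visible $V$, part (a) is [BNS, Theorem 1.12], and part (b) is the hard half of [BNS, Theorem 1.15]. The proof of (b) in [BNS, §11] also assumes that the spherical algebra for the opposite twist is simple. We do not need this assumption.

**Lemma 7.** *Suppose that $V$ is stable, and let $\mathcal G$ be as in Theorem 1.*

*(a) If $X$ and $Y$ are monodromic $D_\delta$-modules, then every $A_\delta$-linear map $\psi:X^G\to Y^G$ extends to a $D_\delta$-linear map $X\to Y$.*

*(b) Every nonzero $D$-submodule of $\mathcal G_\delta$ has a nonzero $G$-invariant.*

*Proof.* Put $R=\mathbb C[V_{\rm reg}]$, $\Gamma=N_G(\mathfrak h)$ and $Z=Z_G(\mathfrak h)$. The group $Z$ is reductive, being the stabiliser of a point with closed orbit. By (S), restriction to $\mathfrak h_{\rm reg}$ is an equivalence from $G$-equivariant $R$-modules to $\Gamma$-equivariant $\mathbb C[\mathfrak h_{\rm reg}]$-modules. It carries $G$-invariants to $\Gamma$-invariants.

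A module $B$ of the second kind splits as $B^Z\oplus B'$, where $B'$ is the sum of the nontrivial $Z$-isotypic components. Galois descent along $\mathfrak h_{\rm reg}\to\mathfrak h_{\rm reg}/W$ gives $B^Z=\mathbb C[\mathfrak h_{\rm reg}]\otimes_{F_\delta}B^\Gamma$. Translating back,
$$X=(R\otimes_{F_\delta}X^G)\oplus X',\tag{3}$$
where $X'$ is the largest $G$-stable $R$-submodule of $X$ without nonzero invariants.

By (S), the map $V_{\rm reg}\to\operatorname{Spec}F_\delta$ is smooth and its fibres are orbits. So $D_\delta$ is generated by $R$, $\tau(\mathfrak g)$, and vector fields $\theta_i$ lifting the $\partial_i$. Since $G$ is reductive, we may choose the $\theta_i$ to be $G$-invariant.

Each $\theta_i$ preserves the first summand of (3), by the Leibniz rule. It preserves the second because $X'+\theta_iX'$ is again a $G$-stable $R$-submodule without nonzero invariants. So (3) is a decomposition of $D_\delta$-modules.

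For (a), the map $(1\otimes\psi)\oplus0$ commutes with $R$, with $G$ and with the $\theta_i$. It is therefore $D_\delta$-linear.

For (b), $\mathcal G_\delta$ is generated by its invariants, so $(\mathcal G_\delta)'=0$. Hence a nonzero submodule $Y\subset\mathcal G_\delta$ satisfies $(Y^G)_\delta=(Y_\delta)^G\ne0$. ∎

*Proof of Theorem 6.* By Theorem 1(a), $\mathcal G\subset\mathcal G_\delta$.

(a) If $\mathcal G_\lambda$ is semisimple, then so is its endomorphism algebra. By (2) and (H), so is $\mathcal H_q(W_\lambda)$.

Conversely, suppose that $\mathcal H_q(W_\lambda)$ is semisimple. By (H), $Q_\lambda$ is a direct sum of simple projective modules $P$. For each of them, let $Y$ be a nonzero submodule of $M\otimes_AP$. By Lemma 7(b), $Y^G$ is a nonzero submodule of $P$. So $Y^G=P$ and $Y=M\otimes_AP$. Thus $\mathcal G_\lambda$ is a direct sum of simple modules.

(b) Let $Y\subset X$ be objects of $\mathcal C$, and let $\phi:Y\to\mathcal G$ be $D$-linear. Since $\phi$ kills all $\delta$-torsion, we may factor out the $\delta$-torsion of $X$ and assume $X\subset X_\delta$.

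Then $X^G$ is an $A$-module, by (S). It is noetherian, because $(DB)^G=B$ for every submodule $B\subset X^G$. So $Y^G\subset X^G$ are objects of $\mathcal O$. By (H), $P$ is injective in $\mathcal O$, so $\phi|_{Y^G}$ extends to a map $X^G\to P$. After localising, Lemma 7(a) extends this to a $D$-linear map $\Phi:X\to\mathcal G_\delta$.

The submodule $(\Phi-\phi)(Y)$ has no nonzero invariants, so it is zero by Lemma 7(b). Thus $\Phi$ extends $\phi$.

Finally, $T=(\Phi(X)+\mathcal G)/\mathcal G$ is small. We showed in §3 that $\mathcal G$ is good, so $\operatorname{Ext}^1_D(T,\mathcal G)=0$. Hence $T$ embeds in $\Phi(X)+\mathcal G\subset\mathcal G_\delta$, which has no $\delta$-torsion. So $T=0$, and $\Phi$ maps $X$ into $\mathcal G$. ∎

## References

- [BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009).
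- [BLNS] G. Bellamy, T. Levasseur, T. Nevins, J. T. Stafford, *Quantum Hamiltonian reduction for polar representations*, arXiv:2109.11467.
- [BNS] G. Bellamy, T. Nevins, J. T. Stafford, *Invariant holonomic systems on symmetric spaces and other polar representations*, arXiv:2109.11387.
- [DK] J. Dadok, V. Kac, *Polar representations*, J. Algebra 92 (1985).
- [EG] P. Etingof, V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).
- [Et] P. Etingof, *Proof of the Broué–Malle–Rouquier conjecture in characteristic zero (after I. Losev and I. Marin–G. Pfeiffer)*, Arnold Math. J. 3 (2017).
- [GGOR] V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003).
- [GL] E. Galina, Y. Laurent, *D-modules and characters of semisimple Lie groups*, Duke Math. J. 123 (2004).
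- [HC] Harish-Chandra, *Invariant eigendistributions on a semisimple Lie algebra*, Publ. Math. IHÉS 27 (1965).
- [HK] R. Hotta, M. Kashiwara, *The invariant holonomic system on a semisimple Lie algebra*, Invent. Math. 75 (1984).
- [Li] W.-W. Li, *Harish-Chandra D-modules for bi-Whittaker reduction*, arXiv:2602.21805.
- [Lo] I. Losev, *Totally aspherical parameters for Cherednik algebras*, arXiv:1409.3965.
- [LS97] T. Levasseur, J. T. Stafford, *Semi-simplicity of invariant holonomic systems on a reductive Lie algebra*, Amer. J. Math. 119 (1997).
- [LS99] T. Levasseur, J. T. Stafford, *Invariant differential operators on the tangent space of some symmetric spaces*, Ann. Inst. Fourier 49 (1999).
- [PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).
- [Se] J. Sekiguchi, *Invariant spherical hyperfunctions on the tangent space of a symmetric space*, Adv. Stud. Pure Math. 6 (1985).
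- [Wa] N. Wallach, *Invariant differential operators on a reductive Lie algebra and Weyl group representations*, J. Amer. Math. Soc. 6 (1993).
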